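# The critical sensitivity exponent in the three-dimensional chemotaxis–Stokes model of coral fertilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional Keller–Segel–Stokes model of coral fertilization with a tensor-valued sensitivity satisfying $|S|\le S_0(c)(1+n)^{-\alpha}$. Global boundedness for arbitrary data was known for $\alpha>0$. We prove that it holds if and only if $\alpha\ge0$. For every $\alpha<0$ we construct a smooth sensitivity and a solution that concentrates positive mass at a point in finite time.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain and write $D_t=\partial_t+u\cdot\nabla$. We study

$$
\begin{cases}
D_tn=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c)-nm,\\
D_tc=\Delta c-c+m,\qquad D_tm=\Delta m-nm,\\
u_t+\nabla P=\Delta u+(n+m)\nabla\phi,\qquad \nabla\cdot u=0,\\
(\nabla n-nS\nabla c)\cdot\nu=\partial_\nu c=\partial_\nu m=0,\quad u=0\quad\text{on }\partial\Omega .
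\end{cases}\tag{1}
$$

Here $\phi\in W^{2,\infty}(\Omega)$, $S\in C^2(\bar\Omega\times[0,\infty)^2;\mathbb R^{3\times3})$, and

$$|S(x,n,c)|\le S_0(c)(1+n)^{-\alpha}\tag{2}$$

with $S_0$ nondecreasing. Let $A$ be the Stokes operator in $L^2_\sigma(\Omega)$. The data satisfy

$$0\le n_0,m_0\in C(\bar\Omega),\quad 0\le c_0\in W^{1,\infty}(\Omega),\quad u_0\in D(A^\gamma)\ \text{ for some }\gamma\in(\tfrac34,1).\tag{3}$$

### Previous results

Espejo and Winkler [6] treated the planar model with $S=I$. In three dimensions, Li, Pang and Wang [11] proved boundedness for $\alpha\ge1/3$, and for $\alpha=0$ under a smallness condition on the data; see also [8]. Zheng [19] proved boundedness and stabilization for all $\alpha>0$, and constructed weak solutions of the Navier–Stokes variant in the same range. To my knowledge, $\alpha>0$ is the best known large-data condition for (1).

Other large-data results modify the system by nonlinear diffusion [5] or flux limitation [13]. Related whole-space models with scalar sensitivity are studied in [4]. In two dimensions negative exponents are admissible: Zheng and Li [20] reach $\alpha>-1$ for scalar $S(n)$. Both [19] and [20] ask for the optimal exponent, and [20] notes the lack of blow-up results.

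### New results

Put $\hat n=|\Omega|^{-1}\big(\int_\Omega(n_0-m_0)\big)_+$ and $\hat m=|\Omega|^{-1}\big(\int_\Omega(m_0-n_0)\big)_+$.

**Theorem 1.** *For each $M>0$ there is $\alpha_*=\alpha_*(\Omega,M)>0$ with the following property. Assume (2) with $\alpha>-\alpha_*$, assume (3), and suppose that*

$$\|u_0\|_{L^3}+\|\nabla\phi\|_\infty\int_\Omega(n_0+m_0)\le M .$$

*Then (1) has a global classical solution, unique in the class of §2.1, and*

$$\sup_{t>0}\big(\|n\|_\infty+\|c\|_{W^{1,\infty}}+\|m\|_\infty+\|u\|_\infty\big)<\infty .\tag{4}$$

*Moreover, $(n,c,m,u)(t)\to(\hat n,\hat m,\hat m,0)$ in $C^2(\bar\Omega)$ as $t\to\infty$.*

In particular, all data are admissible when $\alpha=0$, for example when $S=I$. The same holds when $S$ grows like a power of $\log n$.

**Theorem 2.** *Let $\alpha<0$ and let $\phi\in C^\infty(\bar\Omega)$ be nonconstant. There are a $C^\infty$ sensitivity $S(x,n,c)$ with $|S|\le(1+n)^{-\alpha}$, vanishing near $\partial\Omega$, and smooth data satisfying (3), for which the solution blows up at a finite time $T$. More precisely, for some $x_0\in\Omega$ and $C>0$,*

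$$\int_{|x-x_0|<C\sqrt{T-t}}n(x,t)\,dx\ge\frac1C\qquad(0<t<T).$$

**Corollary.** *Solutions of (1) are global and bounded for all $\phi$, all $S$ satisfying (2) and all data (3) if and only if $\alpha\ge0$.*

If $\phi$ is constant, all solutions are bounded for $\alpha>-1/3$ (see §2.3). Thus for $-1/3<\alpha<0$ the singularities are caused by buoyancy. Sharpness refers to the tensor-valued class (2) used in [11, 19]. No blow-up is claimed for scalar sensitivities, and the Navier–Stokes variant is not treated here.

### Methods

The mass bound puts $u$ in the critical space $L^\infty_tL^{3,\infty}_x$, so $c$ is Hölder continuous by [14]. We then use a weighted functional, as in [16, 17, 19], whose weight depends on the difference between $c$ and a mollification of $c$. For consumption models, local smallness was exploited in [1], and critical-drift estimates in [15].

For Theorem 2, we design a collapsing density whose flow compresses the signal, so that $|\nabla c|$ grows almost at the scale-invariant rate. The signal is also strictly monotone in time on the collapsing region. This lets us express the required flux through a time-independent $S(x,n,c)$.

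## 2. Proof of Theorem 1

### 2.1. Standard facts

For $0<\tau\le1$, the Neumann heat semigroup is uniformly bounded on $W^{1,\infty}$, and

$$\|e^{\tau\Delta}\|_{L^1\to L^\infty}\le C\tau^{-3/2},\qquad \|\nabla e^{\tau\Delta}\|_{L^\infty\to L^\infty}+\|e^{\tau\Delta}\nabla\cdot\|_{L^\infty\to L^\infty}\le C\tau^{-1/2}.\tag{5}$$

The last operator is defined by moving the derivative onto the heat kernel, which encodes the no-flux condition. Let $\mathcal P$ be the Helmholtz projection. Agmon's inequality and the embeddings $D(A^{7/8})\subset H^{7/4}\subset C^{1/4}$ give, for all $\tau>0$,

$$\|e^{-\tau A}\mathcal P\|_{L^2\to L^\infty}\le C\tau^{-3/4}e^{-\tau/C},\qquad \|e^{-\tau A}\mathcal P\|_{L^2\to C^{1/4}}\le C\tau^{-7/8}.\tag{6}$$

The contraction principle, applied to the Duhamel formulas, gives a maximal solution on $[0,T_{\max})$. It is unique among solutions for which the norms in (4) are locally bounded in time. If $T_{\max}<\infty$, the sum of these norms is unbounded.

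The solution is classical for $t>0$ by the usual bootstrap (compare [3]). Indeed, $L^p$ theory and De Giorgi's theorem make $u,\nabla c,m,n$ Hölder continuous. Schauder theory then applies to $u,c,m$. The conormal estimate of [12] gives $n\in C^{1+\iota,(1+\iota)/2}$ for some $\iota>0$. Hence $n(u+S\nabla c)$ is in the same class, and Schauder theory [10] applies to $n$. If (4) holds, this gives uniform $C^{2+\iota,1+\iota/2}$ bounds for $t\ge1$.

By the maximum principle, $n\ge0$ and $0\le c,m\le\Lambda:=\max\{\|c_0\|_\infty,\|m_0\|_\infty\}$. The masses of $n$ and $m$ are nonincreasing, and their difference is constant. Testing the $m$-equation with $1$ and with $m$ gives

$$\int_0^{T_{\max}}\!\!\int_\Omega\big(nm+|\nabla m|^2\big)<\infty.\tag{7}$$

### 2.2. Hölder continuity of the signal

Fix $t_1=\min\{1,T_{\max}/2\}$.

**Lemma 3.** *We have $\|u(t)\|_{L^{3,\infty}}\le C(\Omega)M$. Moreover, there are $\sigma=\sigma(\Omega,M)\in(0,1)$ and $C$ such that*

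$$|c(x,t)-c(x',t')|\le C(|x-x'|+|t-t'|)^\sigma\quad\text{on }\bar\Omega\times[t_1,T_{\max}).$$

*Proof.* The term $e^{-tA}u_0$ is bounded in $L^3$ by $CM$ [7]. The force $f=(n+m)\nabla\phi$ satisfies $\|f\|_1\le M$. By (6), duality and composition,

$$\|e^{-\tau A}\mathcal Pf\|_2\le CM\tau^{-3/4},\qquad\|e^{-\tau A}\mathcal Pf\|_\infty\le CM\tau^{-3/2}.$$

Split the Duhamel integral at $\tau=r^2$, in the spirit of [18]. The two parts satisfy $\|u_1\|_2\le CMr^{1/2}$ and $\|u_2\|_\infty\le CM/r$. Taking $r=2CM/\lambda$ gives

$$|\{|u_1+u_2|>\lambda\}|\le4\lambda^{-2}\|u_1\|_2^2\le C'M^3\lambda^{-3}.$$

This proves the first claim.

We next use [14, Theorem 1.1]. It gives the parabolic Harnack inequality for nonnegative suitable weak solutions of $w_t=\nabla\cdot((a+d)\nabla w)$. Here $a$ is symmetric, bounded and uniformly elliptic, and $d\in L^\infty_tBMO_x$ is skew. The constant depends only on the ellipticity bounds and the norm of $d$.

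Consider a solution of $D_tw=\Delta w$ with $\partial_\nu w=0$, and extend $u$ by zero. Near a boundary point, flatten $\partial\Omega$ by a volume-preserving map $(x',x_3)\mapsto(x',x_3-h(x'))$ with $h\in C_c^\infty(\mathbb R^2)$. Let $b$ be the sum of the pushed-forward velocity and its mirror image across $\{x_3=0\}$. Then $b$ is divergence free on $\mathbb R^3$, and $\|b\|_{L^{3,\infty}}\le CM$.

The even extension of $w$ locally solves $w_t+b\cdot\nabla w=\nabla\cdot(a\nabla w)$, with $a$ depending only on the chart. This has the required form, with

$$d_{ij}=\Delta^{-1}(\partial_jb_i-\partial_ib_j).$$

The Calderón–Zygmund and Poincaré inequalities give $\|d\|_{BMO}\le CM$. On compact time intervals $d$ is also bounded, so weak solutions are suitable. In the interior no flattening is needed.

Harnack's inequality therefore gives $\lambda=\lambda(\Omega,M)\in(0,1)$ such that $\operatorname{osc}_{Q_{\lambda r}}w\le\frac12\operatorname{osc}_{Q_r}w$ for all small cylinders $Q_r=(B_r(x)\cap\Omega)\times(t-r^2,t)$. Choose $w$ equal to $c$ at time $t-r^2$. Then $|c-w|\le\Lambda r^2$ on $Q_r$, so

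$$\operatorname{osc}_{Q_{\lambda r}}c\le\tfrac12\operatorname{osc}_{Q_r}c+3\Lambda r^2.$$

Iteration proves the second claim. ∎

### 2.3. A polynomial bound for the density

Fix $T\in(t_1,T_{\max})$ and set

$$K=1+\sup_{\Omega\times(0,T)}|S(x,n,c)|,\qquad H=1+\sup_{\Omega\times(0,T)}n.$$

Constants in this subsection are independent of $T$.

Extend $c$ from $\bar\Omega\times[t_1,T]$ to $\mathbb R^4$ with the same Hölder constant, and mollify at scale $(CK)^{-1/\sigma}$. We obtain a smooth $\bar c$ such that, on $\bar\Omega\times[t_1,T]$,

$$|c-\bar c|\le\frac1{64K},\qquad K|\nabla_{x,t}\bar c|\le CK^{1/\sigma}.$$

Let $g(w)=1+32K^2w^2$, evaluated at $w=c-\bar c$. Then $1\le g\le2$, $|g'|\le K$ and $g''=64K^2$. The boundary conditions for $n$, $c$ and $u$ give

$$
\begin{aligned}
\frac d{dt}\int n^2g={}&-\int\nabla(2ng)\cdot(\nabla n-nS\nabla c)-\int\nabla(n^2g')\cdot\nabla c\\
&+\int n^2g'\,(m-c-D_t\bar c)-2\int n^2gm .
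\end{aligned}
$$

Put $X=|\nabla n|$, $Y=Kn|\nabla c|$ and $Z=Kn|\nabla\bar c|$. The combined integrand of the first line is at most

$$-2X^2+8XY+2XZ-62Y^2+66YZ\le-X^2+40Z^2.$$

By Lemma 3, $u$ is bounded in $L^2$. Using $\|n\|_4\le C\|n\|_{H^1}^{9/10}\|n\|_1^{1/10}$ and the mass bound, we obtain

$$\frac d{dt}\int n^2g+\|\nabla n\|_2^2\le CK^{2/\sigma}\int n^2(1+|u|)\le CK^{2/\sigma}\|n\|_4^2\le\tfrac12\|\nabla n\|_2^2+CK^{20/\sigma}.$$

Since $\int n^2g\le C(1+\|\nabla n\|_2^2)$, it follows that $\|n\|_2\le CK^{10/\sigma}$ on $(0,T)$. By (6),

$$U:=1+\sup_{(0,T)}\|u\|_\infty\le CK^{10/\sigma}.$$

Let $L=\sup_{(0,T)}\|\nabla c\|_\infty$. Apply Duhamel's formula on $((t-\tau)_+,t)$, use (5), and discard the term $-nm$. For every $\tau\in(0,1]$ this gives

$$L\le C\tau^{-1/2}+C\tau^{1/2}UL,\qquad H\le C\tau^{-3/2}+C\tau^{1/2}(U+KL)H .$$

In each inequality, choose $\tau$ so that the last term can be absorbed. Then $L\le CU$, and

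$$H\le C(KU)^3\le CK^{33/\sigma}.\tag{8}$$

By (2), $K\le CH^{\max\{0,-\alpha\}}$. If $\alpha>-\alpha_*$ with $\alpha_*:=\sigma/33$, then $H$ is bounded independently of $T$. Hence $T_{\max}=\infty$ and (4) holds.

If $\phi$ is constant, then $U\le C$. The first inequality in (8) then gives boundedness for all $\alpha>-1/3$, as claimed in the introduction.

### 2.4. Convergence

Let $t_j\to\infty$. By §2.1, a subsequence of the time translates converges in $C^{2,1}_{\rm loc}(\bar\Omega\times\mathbb R)$ to a bounded solution defined for all real times. By (7), this limit satisfies $nm=0$ and $\nabla m=0$. So $m$ is a constant $m_\infty$.

The function $c-m_\infty$ solves $D_tw=\Delta w-w$ and is bounded for all real times, so it vanishes. Then $D_tn=\Delta n$ with $\partial_\nu n=0$. The energy identity and Poincaré's inequality force $n$ to be a constant $n_\infty$. The force in the Stokes equation is now a gradient, so $u=0$ by the same argument.

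Finally, $n_\infty m_\infty=0$ and conservation of $\int(n-m)$ give $(n_\infty,m_\infty)=(\hat n,\hat m)$. The limit is independent of the sequence, which proves Theorem 1. ∎

## 3. A collapsing profile

For $N\in C_c^\infty(\mathbb R^3)$ define

$$G[N]=Ne_3-\nabla\partial_3\Delta^{-1}N,\qquad W[N](y)=\int_0^1G[N](\lambda y)\,d\lambda .$$

Thus $G[N]$ is the Leray projection of $Ne_3$, and $W[N]$ is the unique smooth solution of $W+y\cdot\nabla W=G[N]$. We have

$$|D^jG[N]|\le C_j(1+|y|)^{-3-j},\qquad|D^jW[N]|\le C_j(1+|y|)^{-1-j}.\tag{9}$$

Let $\mathcal X$ be the Banach space of $C^2$ functions on $\mathbb R^3$, modulo constants, with finite norm $\|f\|=\|\nabla f\|_\infty+\|D^2f\|_\infty$. For a vector $w$, write $w'=(w_1,w_2)$.

**Lemma 4.** *Let $0<\theta\le1/4$. There are $R>0$, $y_0\in\mathbb R^3$, $F\in\mathcal X$ with $\partial_3F(y_0)=1$, and $0\le N\in C_c^\infty(B_R)$ with $\inf_{B_{R/2}}N>0$, such that the following holds. Let $W=W[N]$ and $b(y)=y+W(y)$, and let $\Phi_s$ be the flow of $-b$. Then, for $s\ge0$ and $f\in\mathcal X$:*

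*(a) $\|D\Phi_s\|_\infty+\|D^2\Phi_s\|_\infty\le Ce^{-\theta s}$.*

*(b) $\|e^{\theta s}\nabla(f\circ\Phi_s)-\partial_3f(y_0)\nabla F\|_\infty\le Ce^{-\theta s/2}\|f\|$.*

*(c) $\partial_3F>0$ and $W\cdot\nabla F>0$ on $\mathbb R^3$.*

*Proof.* **Step 1: a slowly truncated strain.** Put

$$\mathcal Df=e_3\Delta f-\nabla\partial_3f,\qquad q=-\tfrac{1-\theta}4\,y_3|y'|^2,\qquad E=(1-\theta)\operatorname{diag}(-\tfrac12,-\tfrac12,1).$$

Then $\mathcal Dq=-Ey$. Fix a smooth $\psi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For small $\delta>0$ let

$$k(y)=\psi(\delta\log|y|)^2,\qquad Z=\mathcal D(kq),\qquad\mathcal A=\{1\le|y|\le e^{1/\delta}\}.$$

For $j=1,2,3$ we have $|y|^j|D^jk|\le C(\delta\sqrt k+\delta^2)1_{\mathcal A}$. By Young's inequality,

$$|DZ+kE|\le\tfrac\theta4k+C_\theta\delta^21_{\mathcal A},\qquad\partial_3\Delta(kq)=-(1-\theta)k+O(\delta).\tag{10}$$

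For $a>0$ set $y_0=-ae_3$, $f_1=(kq)(\cdot-y_0)$ and $N_1=\Delta(y\cdot\nabla f_1-f_1)$. Since

$$(1+y\cdot\nabla)\mathcal Df_1=\mathcal D(y\cdot\nabla f_1-f_1)=G[N_1],$$

we have $W[N_1]=Z(\cdot-y_0)$. By (10),

$$N_1(y_0+y)=\Delta(y\cdot\nabla-1)(kq)-a\,\partial_3\Delta(kq)\ge-C_\delta-C\delta a.$$

For small $\delta$ we can therefore choose $a=a(\delta)$ so large that $N_1\ge-a$ and $|Z|\le a/2$.

**Step 2: a large ball.** Let $0\le N_0\in C_c^\infty(B_1)$ be radially nonincreasing and equal to $1$ on $B_{1/2}$. Put $\omega=y/|y|$ and

$$\tilde N=\int_0^1N_0(\lambda y)\,d\lambda,\qquad\bar N=\int_0^13\lambda^2N_0(\lambda y)\,d\lambda.$$

Then $\tilde N\ge\bar N>0$. From $\nabla\Delta^{-1}N_0=\bar Ny/3$ we get

$$G[N_0]=(N_0-\tfrac13\bar N)e_3+(\bar N-N_0)\omega_3\omega.$$

Since $\int_0^1\bar N(\lambda y)\,d\lambda=\frac32\tilde N-\frac12\bar N$, it follows that

$$W_0:=\tfrac32W[N_0]=\big(\tfrac34\tilde N+\tfrac14\bar N\big)e_3+\tfrac34(\tilde N-\bar N)\,\omega_3\omega .$$

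Thus $W_0=e_3$ on $B_{1/2}$, and everywhere

$$(W_0)_3>0,\qquad|W_0'|\le\tfrac12(W_0)_3.\tag{11}$$

For $R>4(a+e^{1/\delta})$ define $N=N_1+\frac32aN_0(\cdot/R)$. Then $N\ge0$, $N\ge a/2$ on $B_{R/2}$, and

$$W(y)=Z(y-y_0)+aW_0(y/R).$$

On $B_1(y_0)$ we have $b(y)=(I-E)(y-y_0)$, where $I-E=\operatorname{diag}(\frac{3-\theta}2,\frac{3-\theta}2,\theta)$. From now on $k$ is evaluated at $y-y_0$. By (10),

$$Db=I-kE+E_1,\qquad|E_1|\le\tfrac\theta4k+h,\qquad h:=C_\theta\delta^21_{y_0+\mathcal A}+\tfrac aR|DW_0(\cdot/R)|.$$

For small $\delta$ and then large $R$, we have $h\le\theta/4$. The symmetric part of $Db$ is then at least $\theta/2$. Hence $r=|\Phi_s(y)-y_0|$ satisfies $\dot r\le-\theta r/2$.

The second term of $h$ vanishes for $r\le R/4$ and is at most $CaR/r^2$. So along every orbit,

$$\int h\,ds\le\frac2\theta\int_0^\infty\sup_{|y-y_0|=r}h\;\frac{dr}r\le C_\theta\Big(\delta+\frac aR\Big)<\frac16,\tag{12}$$

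where we now fix $\delta$, $a$ and $R$, in that order, so that the last inequality holds.

**Step 3: proof of (a) and (b).** Let $\tau(y)$ be the time at which the orbit of $y$ enters $\bar B_1(y_0)$. Define

$$F(y)=e^{\theta s}(\Phi_s(y)-y_0)_3\qquad\text{for any }s\ge\tau(y).$$

This is independent of $s$. The function $F$ is smooth, $b\cdot\nabla F=\theta F$, and $\nabla F=e_3$ on $B_1(y_0)$.

The symmetric part of $Db$ is at least $\theta$ in $B_1(y_0)$, and at least $1-\theta/4\ge2\theta$ outside $B_{e^{1/\delta}}(y_0)$. Orbits spend a uniformly bounded time in between. Therefore

$$|D\Phi_s(y)|\le Ce^{-\theta s-\theta\min\{s,\tau(y)\}}.$$

The second variational equation gives

$$|D^2\Phi_s|\le C\int_0^se^{-\theta(s-s')}e^{-2\theta s'}ds'\le Ce^{-\theta s}.$$

This proves (a). It also shows that $F\in\mathcal X$ and $|\nabla F|\le Ce^{-\theta\tau}$.

If $\tau(y)\ge s/2$, both terms in (b) are at most $Ce^{-\theta s/2}\|f\|$. If $\tau(y)<s/2$, the flow is linear during $[s/2,s]$. In that case $|\Phi_s(y)-y_0|\le e^{-\theta s/2}$, the third row of $e^{\theta s}D\Phi_s(y)$ is $\nabla F(y)$, and the other two rows are $O(e^{-s/2})$. This proves (b).

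**Step 4: proof of (c).** Every point lies on an orbit of $\dot Y=b(Y)$ that starts in $B_1(y_0)$. Along it, $w=\nabla F(Y)$ starts at $e_3$ and solves

$$\dot w=(\theta-1+kE-E_1^T)w.$$

In particular $w$ never vanishes. As long as $w_3>0$ and $p:=|w'|/w_3\le1$, we have almost everywhere

$$\dot p\le-\tfrac32(1-\theta)kp+3|E_1|\le k(\tfrac14-p)+3h.$$

By (12), $p\le3/4$. By continuity, $w_3>0$ and $|w'|\le w_3$ along the whole orbit.

On $\bar B_{e^{1/\delta}}(y_0)$ we have $|W-ae_3|\le a/2$, so $W\cdot w\ge aw_3(1-\sqrt2/2)>0$. Elsewhere $W=aW_0(\cdot/R)$, and (11) gives $W\cdot w>0$. ∎

## 4. The slow mode survives small diffusion

Keep the objects of Lemma 4. Put $d=\min_{\bar B_{4R}}W\cdot\nabla F>0$, and fix $0\le f_0\in C_c^\infty(\mathbb R^3)$ with $\partial_3f_0(y_0)=1$. For $0<\varepsilon<1$ let

$$W_\varepsilon(y)=\int_0^1\big(e^{\varepsilon(1-\lambda^2)\Delta/2}G[N]\big)(\lambda y)\,d\lambda ,$$

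using the heat semigroup of $\mathbb R^3$. This field satisfies the second bound in (9), and $\|W_\varepsilon-W\|_{C^3(\mathbb R^3)}\le C\varepsilon$.

The operator $\mathcal L=\varepsilon\Delta-(y+W_\varepsilon)\cdot\nabla$ has the semigroup $T_sf=\mathbb E[f\circ\Phi^\varepsilon_s]$. Here $\Phi^\varepsilon_s$ is the flow of

$$dY=-(Y+W_\varepsilon(Y))\,ds+\sqrt{2\varepsilon}\,d\mathsf B_s,$$

and $\mathsf B$ is a Brownian motion.

**Lemma 5.** *There are $\varepsilon\in(0,1)$, $\vartheta\in(\theta/2,2\theta)$, $F_\varepsilon\in\mathcal X$ and $\pi\in\mathcal X^*$ with $\pi(f_0)>0$ such that, with $\tilde T_s=e^{\vartheta s}T_s$:*

*(a) The operators $\tilde T_s$ are uniformly bounded on $\mathcal X$, $\pi\tilde T_s=\pi$, and $\tilde T_sf\to\pi(f)F_\varepsilon$ in $\mathcal X$ as $s\to\infty$.*

*(b) $\partial_3F_\varepsilon>0$ on $\bar B_{4R}$, and $\|W_\varepsilon\cdot\nabla F_\varepsilon-\varepsilon\Delta F_\varepsilon-W\cdot\nabla F\|_\infty\le\theta d/16$.*

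*(c) $\|\tilde T_sf\|\le C(1+s^{-7/8})\|f\|_{C^{1/4}(\mathbb R^3)}$ for all $s>0$.*

*Proof.* We use a two-norm argument in the spirit of [9]. The noise is additive, so $D\Phi^\varepsilon_s$ and $D^2\Phi^\varepsilon_s$ solve the ordinary variational equations along each path. They are deterministically bounded for bounded $s$, and hence so is $T_s$ on $\mathcal X$. Gronwall's inequality gives

$$\|\Phi_s^\varepsilon-\Phi_s\|_{C^2(\mathbb R^3)}\le C_s\Big(\varepsilon+\sqrt\varepsilon\max_{[0,s]}|\mathsf B|\Big).$$

Let $\pi_0(f)=\partial_3f(y_0)$ and $\Pi f=\pi_0(f)F$. Given a small $\eta>0$, choose $s_0\ge1$ large and then $\varepsilon\le\eta$ small, and put $Q=e^{\theta s_0}T_{s_0}$. The chain rule and Lemma 4(a),(b) give

$$\|Qf\|\le C\|\nabla f\|_\infty+\eta\|f\|,\qquad\|\nabla(Q-\Pi)f\|_\infty\le\eta\|f\|,\tag{13}$$

with $C$ independent of $\eta$. For the first inequality, note that $D^2f$ is multiplied by two factors $D\Phi^\varepsilon_{s_0}$. Its contribution is therefore at most $Ce^{-\theta s_0}\|D^2f\|_\infty$.

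Apply the first inequality to $(Q-\Pi)f$. This yields $\|Q^2-Q\Pi\|\le C\eta$ in operator norm. Also $\pi_0(QF)=1+O(\eta)$. So $Q^2$ is within $C\eta$ of the rank-one projection

$$\Pi'f=\frac{\pi_0(f)}{\pi_0(QF)}\,QF.$$

The norm of $\Pi'$ is bounded independently of $\eta$, and its resolvent is $\Pi'/(z-1)+(I-\Pi')/z$. By a Neumann series, $Q^2$ has a simple real eigenvalue $1+O(\eta)$, with spectral projection $\Pi_\varepsilon=\Pi'+O(\eta)$. The rest of its spectrum lies in $\{|z|<1/4\}$.

Set $F_\varepsilon=\Pi_\varepsilon F$ and write $\Pi_\varepsilon f=\pi(f)F_\varepsilon$. By (13),

$$\|F_\varepsilon\|\le C,\qquad\|\nabla F_\varepsilon-\nabla F\|_\infty\le C\eta,\qquad\|\pi-\pi_0\|\le C\eta.$$

For small $\eta$ this gives (b) and $\pi(f_0)>0$.

Each $T_s$ commutes with $\Pi_\varepsilon$, so it multiplies $F_\varepsilon$ by a real scalar. This scalar is multiplicative in $s$. It is also continuous, as one sees by applying $\pi_0$. Hence it equals $e^{-\vartheta s}$, and taking $s=2s_0$ shows that $\vartheta=\theta+O(\eta)$. On $\ker\Pi_\varepsilon$, the spectral radius of $\tilde T_{2s_0}$ is less than one. This proves (a).

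Now fix $\eta$ and $\varepsilon$. For $s\le1$, the substitution $x=e^{-s}y$ turns $\partial_s-\mathcal L$ into a uniformly parabolic operator whose coefficients are bounded with all derivatives. So (c) for $s\le1$ is the standard smoothing estimate. For $s>1$ it follows from (a) and the semigroup property. ∎

## 5. Proof of Theorem 2

Choose coordinates such that $0\in\Omega$ and $\nabla\phi(0)=g_0e_3$ with $g_0>0$. Fix $r_0$ with $\bar B_{3r_0}\subset\Omega$. Apply Lemmas 4 and 5 with $\theta=\frac14\min\{1,-\alpha\}$.

We work on an interval $[t_0,0)$, with blow-up at time $0$. Put

$$\ell(t)=\sqrt{-2t/\varepsilon},\qquad\ell_0=\ell(t_0),\qquad y=x/\ell,\qquad s=\log(\ell_0/\ell).$$

Then $ds/dt=1/(\varepsilon\ell^2)$. We take $\ell_0<1$ so small that $\ell_0(B_{4R}\cup\operatorname{supp}f_0)\subset B_{r_0}$. Constants are independent of $\ell_0$ until it is fixed in Step 3.

### Step 1: the leading terms

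Define

$$n^*=\frac{N(y)}{g_0\varepsilon^2\ell^3},\qquad u^*=\int_{-\infty}^te^{(t-t')\Delta}G[g_0n^*(t')]\,dt'=\frac{W_\varepsilon(y)}{\varepsilon\ell}.$$

The last identity follows by substituting $t'=t/\lambda^2$. Thus $u^*$ solves the Stokes system in $\mathbb R^3$ with force $g_0n^*e_3$ and pressure $P^*=g_0\partial_3\Delta^{-1}n^*$. On $\{|x|\ge2r_0\}$, the functions $u^*,u_t^*,P^*$ and their spatial derivatives are bounded uniformly in $t$.

Take $\xi\in C_c^\infty(B_{3r_0})$ equal to $1$ near $\bar B_{2r_0}$. Set $u^\sharp=\xi u^*-\mathcal B(\nabla\xi\cdot u^*)$, where $\mathcal B$ is Bogovskii's right inverse of the divergence on $\{2r_0<|x|<3r_0\}$. Then $u^\sharp$ is smooth, solenoidal and compactly supported in $\Omega$. It equals $u^*$ on $B_{2r_0}$, and

$$u^\sharp_t-\Delta u^\sharp+\nabla(\xi P^*)=g_0n^*e_3+f^\sharp,\qquad\|f^\sharp\|_\infty\le C.$$

### Step 2: an auxiliary system

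Let $\mu=1+\ell^\theta$, so that $-\mu'=\theta\ell^{\theta-2}/\varepsilon$. We seek $n=\mu n^*+z$. Keep the equations and boundary conditions for $c,m,u$ in (1), and replace the equation for $n$ by

$$D_tz=\Delta z-mz+(-\mu'-\mu m)\,n^*,\qquad\partial_\nu z=0.\tag{14}$$

At time $t_0$ prescribe $z=m=1$, $c=f_0(x/\ell_0)$ and $u=u^\sharp$. This semilinear system does not involve $S$. As in §2.1, it has a local solution, which is smooth for $t>t_0$.

As long as $z>0$, we have $0\le m\le1$. For small $\ell_0$ this gives

$$\tfrac12|\mu'|\le-\mu'-\mu m\le|\mu'|,$$

and hence $z\ge e^{-(t-t_0)}$. These bounds therefore persist, and also $0\le c\le C$.

Since $\nabla\cdot u=0$, the evolution generated by $\Delta-u\cdot\nabla-m$ is a contraction on every $L^p$. Thus

$$\|z(t)\|_p\le C+\int_{t_0}^t|\mu'|\,\|n^*\|_p\,dt'\le C\ell^{\theta-3+3/p}\qquad(p=2,\infty).$$

So $n$ is bounded on compact subintervals of $[t_0,0)$. As in §2.3, so are $u$ and $\nabla c$. The solution therefore exists on all of $[t_0,0)$.

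The difference $v=u-u^\sharp$ solves the Stokes system with zero data and force

$$(\ell^\theta n^*+z+m)\nabla\phi+n^*(\nabla\phi-g_0e_3)-f^\sharp.$$

The $L^2$ norm of this force is at most $C\ell^{\theta-3/2}$. By (6) and Duhamel's formula,

$$\|v\|_\infty\le C\ell^{\theta-1},\qquad[v]_{C^{1/4}}\le C\ell^{\theta-5/4},\qquad\|u\|_\infty\le C/\ell.\tag{15}$$

We also need the lower bound

$$n\ge z\ge C^{-1}\ell^{\theta-3}\qquad\text{for }|x|\le2R\ell,\quad t_0/4\le t<0.\tag{16}$$

To prove it, freeze $\ell=\ell(t)$ and consider $\hat z(y,\tau)=\ell^{3-\theta}z(\ell y,\ell^2\tau)$ on $B_{3R}\times[-2\varepsilon,-\varepsilon/2]$. By (14) and (15), it is a nonnegative solution of

$$\hat z_\tau+\hat u\cdot\nabla\hat z-\Delta\hat z+\hat z\ge C^{-1}1_{B_{R/2}},\qquad|\hat u|\le C.$$

For operators with bounded drift, the Dirichlet Green function has a Gaussian lower bound on compact subsets of the ball [2]. This gives (16).

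### Step 3: asymptotics of the signal

Take $\zeta\in C_c^\infty(B_{2r_0})$ equal to $1$ on $B_{r_0}$, and put $\Gamma(y,s)=(\zeta c)(\ell y,t)$. Then $\Gamma(0)=f_0$, and on $\mathbb R^3$,

$$\Gamma_s=\mathcal L\Gamma-V\cdot\nabla\Gamma+\mathcal R.$$

Here $V=\varepsilon\ell\,v(\ell y,t)$, extended by zero, and

$$\mathcal R=\varepsilon\ell^2\big[\zeta(m-c)+c\,u\cdot\nabla\zeta-2\nabla\zeta\cdot\nabla c-c\Delta\zeta\big](\ell y,t).$$

By (15), $\|V\|_{C^{1/4}}\le C\ell^\theta$.

To bound $\mathcal R$, rescale the equations for $c$ and $m$ on parabolic cylinders of size $\ell$. The drift and both solutions are bounded. The right-hand sides are $\ell^2(m-c)=O(1)$ and $-\ell^2nm=O(1/\ell)$. Interior $W^{2,1}_p$ estimates then bound $c$, $\ell\nabla_xc$ and $\ell m$ in $C^{1/4}$, as functions of $y$, for $x\in B_{2r_0}$. These estimates hold down to $t_0$, because the rescaled data $f_0$ and $1$ are fixed smooth functions. By (15), $\ell u$ satisfies the same bound. Hence $\|\mathcal R\|_{C^{1/4}}\le C\ell$.

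Let $\tilde\Gamma=e^{\vartheta s}\Gamma$, whose $\mathcal X$-norm is locally bounded in $s$. Note that $e^{\vartheta s}\ell\le\ell^{1-\vartheta}\le\ell^\theta$. Duhamel's formula and Lemma 5(c) give, for $0\le s'\le s$,

$$\|\tilde\Gamma(s)-\tilde T_{s-s'}\tilde\Gamma(s')\|\le C\ell_0^\theta e^{-\theta s'}\Big(1+\sup_{[s',s]}\|\tilde\Gamma\|\Big).\tag{17}$$

Taking $s'=0$ and $\ell_0$ small shows that $\sup_s\|\tilde\Gamma\|\le C$. Applying $\pi$ in (17) shows that $\pi(\tilde\Gamma(s))$ converges to a limit $a_\infty=\pi(f_0)+O(\ell_0^\theta)$. Fix $\ell_0$ so small that $a_\infty>0$. Letting $s\to\infty$ and then $s'\to\infty$ in (17), we obtain

$$\tilde\Gamma(s)\to a_\infty F_\varepsilon\quad\text{in }\mathcal X.$$

For $|x|<r_0$ we have

$$\varepsilon\ell^2c_t=\varepsilon\Delta\Gamma-(W_\varepsilon+V)\cdot\nabla\Gamma+O(\ell^2).$$

By Lemma 5(b), there is $t_1\in(t_0/4,0)$ such that, for $t\ge t_1$,

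$$|\nabla c|\ge C^{-1}\ell^{\vartheta-1}\qquad\text{if }|x|\le4R\ell,\tag{18}$$

$$\Big|\,a_\infty^{-1}e^{\vartheta s}\,\varepsilon\ell^2c_t+(W\cdot\nabla F)(y)\Big|\le\frac{\theta d}8\qquad\text{if }|x|<r_0.\tag{19}$$

### Step 4: the signal as a clock

Let

$$\mathcal U=\{(x,t):t_1<t<0,\ |x|<2R\ell(t)\},\qquad\Psi(x,t)=(x,c(x,t)).$$

For fixed $x$, the times with $(x,t)\in\mathcal U$ form an interval, and $c_t<0$ there by (19). So $\Psi$ is a diffeomorphism of $\mathcal U$ onto an open set.

We claim that the signal does not return to these values later:

$$\Psi(x,t)\notin\Psi(\mathcal U)\qquad\text{if }t_1<t<0\text{ and }(x,t)\notin\mathcal U.\tag{20}$$

Only points with $0<|x|<2R\ell(t_1)$ need consideration. Fix such an $x$ and use $s$ as the time variable, so that $\partial_sc=\varepsilon\ell^2c_t$. Let $s_x$ be the time when $|x|=2R\ell$. At time $\bar s=s_x+\log2$ we have $|x|=4R\ell$.

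By (19), $c(x,\cdot)$ decreases strictly up to time $\bar s$. Its drop on $[s_x,\bar s]$ is at least

$$a_\infty e^{-\vartheta\bar s}\,\frac{d\log2}2.$$

Since $W\cdot\nabla F>0$ everywhere, (19) also bounds its total increase after $\bar s$ by

$$a_\infty e^{-\vartheta\bar s}\,\frac{\theta d}{8\vartheta}\le a_\infty e^{-\vartheta\bar s}\,\frac d4.$$

This is smaller than the drop. So after time $s_x$, the function $c(x,\cdot)$ never exceeds its value at $s_x$. All values it takes inside $\mathcal U$ are strictly larger than that value. This proves (20).

### Step 5: the sensitivity

We have $n^*_t=\nabla\cdot(xn^*)/(\varepsilon\ell^2)$. Together with (14), this gives

$$D_tn=\Delta n-\nabla\cdot J-nm,\qquad J=\mu\Big(\nabla n^*-n^*u-\frac{xn^*}{\varepsilon\ell^2}\Big).$$

The field $J$ is smooth and supported in $\{|x|\le R\ell\}$, and $|J|\le C\ell^{-4}$.

Choose $t_2\in(t_1,0)$ and a smooth function $\chi_1(t)\in[0,1]$ that vanishes near $t_1$ and equals $1$ for $t\ge t_2$. Choose $\chi_2\in C_c^\infty((\frac12,2);[0,1])$ with $\chi_2(1)=1$. For $(x,t)\in\mathcal U$ and $\rho\ge0$ define

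$$S\big(x,\rho,c(x,t)\big)=\chi_1(t)\,\chi_2\Big(\frac\rho{n(x,t)}\Big)\,\frac{J\otimes\nabla c}{n|\nabla c|^2}(x,t).$$

Set $S(x,\rho,w)=0$ when $(x,w)\notin\Psi(\mathcal U)$.

*Smoothness.* By (16), $n\to\infty$ uniformly on $\mathcal U$ as $t\to0$. For $\rho$ in a bounded set, the right-hand side is therefore supported in a compact subset of $\mathcal U$. Hence $S$ is $C^\infty$. It vanishes for $x$ near $\partial\Omega$.

*Growth.* Where $S\ne0$, (16) gives $\rho\ge n/2\ge C^{-1}\ell^{-2}$. By (16) and (18),

$$|S|\le C\ell^{-4}\,\ell^{3-\theta}\,\ell^{1-\vartheta}\le C\ell^{-3\theta}\le C\ell^\theta\rho^{2\theta}.$$

The constant does not increase when $t_1$ is moved towards $0$, and $2\theta\le-\alpha$. So $|S|\le(1+\rho)^{-\alpha}$ if $t_1$ is close enough to $0$.

*The equation.* For $t\ge t_2$ we have $nS(x,n,c)\nabla c=J$ throughout $\Omega$. Inside $\mathcal U$ this is the definition of $S$. Outside $\mathcal U$ both sides vanish, by (20).

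Thus $(n,c,m,u)$ solves (1) on $[t_2,0)$, and its values at $t_2$ are smooth data satisfying (3). By uniqueness it is the solution with these data. Finally,

$$\int_{|x|<R\ell(t)}n\,dx\ge\frac1{g_0\varepsilon^2}\int_{\mathbb R^3}N>0.$$

Translating time by $-t_2$ proves Theorem 2. ∎

## References

1. J. Ahn, K. Kang, J. Lee, *Regular solutions of chemotaxis-consumption systems involving tensor-valued sensitivities and Robin type boundary conditions*, arXiv:2206.01144.
2. D. G. Aronson, *Non-negative solutions of linear parabolic equations*, Ann. Scuola Norm. Sup. Pisa 22 (1968).
3. X. Cao, J. Lankeit, *Global classical small-data solutions for a three-dimensional chemotaxis Navier–Stokes system involving matrix-valued sensitivities*, arXiv:1601.03897.
4. M. Chae, K. Kang, J. Lee, *Global well-posedness and long time behaviors of chemotaxis-fluid system modeling coral fertilization*, arXiv:1904.06940.
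5. F. Dai, B. Liu, *Boundedness and asymptotic behavior in a 3D Keller–Segel–Stokes system modeling coral fertilization with nonlinear diffusion and rotation*, CSIAM Trans. Appl. Math. 3 (2022), 515–563.
6. E. Espejo, M. Winkler, *Global classical solvability and stabilization in a two-dimensional chemotaxis-Navier–Stokes system modeling coral fertilization*, Nonlinearity 31 (2018), 1227–1259.
7. Y. Giga, *Analyticity of the semigroup generated by the Stokes operator in $L_r$ spaces*, Math. Z. 178 (1981).
8. M. Htwe, P. Y. H. Pang, Y. Wang, *Asymptotic behavior of classical solutions of a three-dimensional Keller–Segel–Navier–Stokes system modeling coral fertilization*, Z. Angew. Math. Phys. 71 (2020), 90.
9. G. Keller, C. Liverani, *Stability of the spectrum for transfer operators*, Ann. Scuola Norm. Sup. Pisa 28 (1999).
10. O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.
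11. J. Li, P. Y. H. Pang, Y. Wang, *Global boundedness and decay property of a three-dimensional Keller–Segel–Stokes system modeling coral fertilization*, arXiv:1811.10896.
12. G. M. Lieberman, *Hölder continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions*, Ann. Mat. Pura Appl. 148 (1987).
13. J. Liu, *Influence of flux limitation on large time behavior in a three-dimensional chemotaxis-Stokes system modeling coral fertilization*, arXiv:2102.12253.
14. G. Seregin, L. Silvestre, V. Šverák, A. Zlatoš, *On divergence-free drifts*, J. Differential Equations 252 (2012); arXiv:1010.6025.
15. F. Shi, W. Wang, G. Yang, *Global regularity for the chemotaxis–Stokes system with signal consumption in $\mathbb R^3$*, arXiv:2609.35204.
16. Y. Tao, *Boundedness in a chemotaxis model with oxygen consumption by bacteria*, J. Math. Anal. Appl. 381 (2011).
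17. M. Winkler, *Absence of collapse in a parabolic chemotaxis system with signal-dependent sensitivity*, Math. Nachr. 283 (2010).
18. M. Yamazaki, *The Navier–Stokes equations in the weak-$L^n$ space with time-dependent external force*, Math. Ann. 317 (2000).
19. J. Zheng, *A new result for the global existence (and boundedness), regularity and stabilization of a three-dimensional Keller–Segel–Navier–Stokes system modeling coral fertilization*, arXiv:1907.11823.
20. J. Zheng, K. Li, *Some further progress for existence and boundedness of solutions to a two-dimensional chemotaxis-(Navier-)Stokes system modeling coral fertilization*, arXiv:2405.17175.
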